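\documentclass[11pt,leqno,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A maximal class of functions for the Gaussian product inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
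\begin{abstract}
We prove the real Gaussian product inequality, in every dimension and for all means and correlations, for the functions satisfying a one dimensional condition on a Stieltjes transform.
This class is maximal: up to integrability, no function can be added to it.
As a consequence, the strong Gaussian product inequality extends from absolute values to arbitrary unconditional norms, such as maxima, of the rows of a Gaussian matrix with independent columns.
\end{abstract}

\section{Introduction and main results}

A norm on $\R^{q}$ is \emph{unconditional} if it is invariant under changes of signs of the coordinates.
Our first result is a product inequality for such norms.

\begin{theorem}\label{t:norms}
Let $X$ be a real Gaussian $n\times q$ matrix with independent columns, whose entries have positive variances, and let $X_{1},\dots,X_{n}$ be its rows.
For all unconditional norms $N_{1},\dots,N_{n}$ on $\R^{q}$ and all $p_{1},\dots,p_{n}>0$,
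\begin{equation}\label{e:norms}
  \E\Big[\prod_{j=1}^{n}N_{j}(X_{j})^{p_{j}}\Big]\geq\prod_{j=1}^{n}\E\big[N_{j}(X_{j}-\E X_{j})^{p_{j}}\big].
\end{equation}
Equality holds exactly when the entries of $X$ are centered and independent.
\end{theorem}

Each column may have its own mean and its own, possibly singular, covariance.
The centered case with $q=1$ is the \emph{strong Gaussian product inequality}, conjectured in \cite{Frenkel,LW} and recently proved by Ouimet and Greaves \cite{OG}.

Theorem~\ref{t:norms} comes from a more basic question: which functions can replace the powers $|x|^{p}$ in that inequality?
Let $G$ be a standard Gaussian variable, with law $\gamma$ and density $\varphi$, and let $\HH$ be the open upper half-plane.
The Stieltjes transform of a finite measure $\mu$ on $\R$ is
\begin{equation*}
  m_{\mu}(z)=\int\frac{\mu(dx)}{x-z},\qquad z\in\HH.
\end{equation*}
For real $x$, we write $m_{\mu}(x)$ for its boundary value, which exists almost everywhere.

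\begin{definition}
Let $f\colon\R\to[0,\infty)$ be a Borel function with $0<\E[(1+G^{2})f(G)]<\infty$, and let $\mu_{f}=f\gamma/\E[f(G)]$.
We call $f$ \emph{admissible} if $\mu_{f}$ is centered and
\begin{equation*}
  m_{\mu_{f}}(\HH)\subset m_{\gamma}(\HH).
\end{equation*}
We call $f$ \emph{strictly admissible} if, in addition, $m_{\mu_{f}}(x)\in m_{\gamma}(\HH)$ for almost every $x\in\R$.
\end{definition}

The basic examples are the bounded functions
\begin{equation*}
  k_{a,b}(x)=\exp\Big(a+\frac{ab}{x-b}-\frac{a^{2}}{2(x-b)^{2}}\Big),\qquad a\geq0,\ b\in\R,
\end{equation*}
which are admissible and satisfy $\E[k_{a,b}(G)]=1$ (Lemma~\ref{l:subordination}).
Here is our main result.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}[(a),wide]
\item\label{t:main:gpi} \emph{(Product inequality.)}
Let $X=(X_{1},\dots,X_{n})$ be a real Gaussian vector with unit variances, and with arbitrary means and correlations.
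For all admissible $f_{1},\dots,f_{n}$ and every convex $U\colon\R^{n}\to\R$,
\begin{equation}\label{e:main}
  \E\Big[e^{U(X)}\prod_{j=1}^{n}f_{j}(X_{j})\Big]\geq\E\big[e^{U(X)}\big]\prod_{j=1}^{n}\E[f_{j}(G)].
\end{equation}
If $U=0$ and the $f_{j}$ are strictly admissible, equality holds exactly when the $X_{j}$ are centered and independent.

\item\label{t:main:max} \emph{(Maximality.)}
Let $f\geq0$ be a Borel function with $0<\E[e^{\varepsilon|G|}f(G)]<\infty$ for some $\varepsilon>0$.
Then $f$ is admissible if and only if
\begin{equation}\label{e:test}
  \E\big[f(G+c)\,k_{a,b}(G+c')\big]\geq\E[f(G)]\qquad\text{for all }a\geq0\text{ and }b,c,c'\in\R.
\end{equation}

\item\label{t:main:ex} \emph{(A convexity criterion.)}
Let $f(x)=\exp\Phi(1/x^{2})$, where $\Phi\colon(0,\infty)\to\R$ is convex and non-increasing, and assume that $\E[G^{2}f(G)]<\infty$.
Then $f$ is admissible, and strictly so unless $\Phi$ is affine.
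\end{enumerate}
\end{theorem}

Condition \eqref{e:test} is the instance of \eqref{e:main} with $U=0$ and two perfectly correlated variables.
Thus a function which passes this one dimensional test satisfies the product inequality in all dimensions, jointly with all the others which pass it, and the class cannot be enlarged.

Part \ref{t:main:ex} covers the even functions for which $\log f$ is a non-decreasing convex function of $\log|x|$, such as $|x|^{p}$, $(1+|x|)^{p}$ and $\max(1,|x|)^{p}$.
The factor $e^{U}$ takes the inequality beyond Gaussian laws.
Indeed, let $Y$ have density $e^{-V}$ on $\R^{d}$, with $V\in C^{2}$ and $\nabla^{2}V\leq I$, and let $v_{1},\dots,v_{n}$ be unit vectors.
Then, for admissible $f_{j}$,
\begin{equation*}
  \E\Big[\prod_{j=1}^{n}f_{j}(\ip{v_{j}}{Y})\Big]\geq\prod_{j=1}^{n}\E[f_{j}(G)].
\end{equation*}
To see this, take a standard Gaussian vector $\vec G$ in $\R^{d}$ and apply \eqref{e:main} to $(\ip{v_{1}}{\vec G},\dots,\ip{v_{n}}{\vec G},\vec G)$, with the last $d$ functions equal to $1$ and with $U=|\vec G|^{2}/2-V(\vec G)$.

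For comparison, we list the closest earlier results.

\begin{theorem}\label{t:known}
For \emph{centered} Gaussian vectors, $\E[\prod_{j}f_{j}(X_{j})]\geq\prod_{j}\E[f_{j}(X_{j})]$ holds in the following situations.
\begin{enumerate}[(a),wide,nosep]
\item \textup{(\cite{Frenkel})} Any $n$, and $f_{j}(x)=x^{2}$.
\item \textup{(\cite{HMP}, after \cite{LHS})} $n=3$, and $f_{j}(x)=x^{p_{j}}$ with even integers $p_{j}$.
\item \textup{(\cite{OG})} Any $n$, and $f_{j}(x)=|x|^{p_{j}}$ with $p_{j}>0$.
\item\label{t:known:cm} \textup{(\cite{MOM2})} Any $n$, and $f_{j}(x)=g_{j}(1/x^{2})$ with $g_{j}$ completely monotone.
\end{enumerate}
\end{theorem}

Completely monotone functions are log-convex, so Theorem~\ref{t:main} recovers all of these, after scaling and monotone approximation.
The proofs in \cite{OG,MOM2} establish the inequality for the functions $k_{a,0}$ and then take positive mixtures.
Such mixtures are analytic away from the origin, which excludes the sections $x\mapsto\max(1,|x|)^{p}$ of the maximum norm.

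We keep the change of variables and the use of Jensen's inequality from \cite{OG}.
Step~1 in the proof of Proposition~\ref{p:coupling} is their determinant argument, written for several poles; its identities go back to \cite{AF,MOM1}.
There are two new ingredients.
First, the domain $m_{\gamma}(\HH)$ is convex, so admissibility is a family of linear inequalities which can be checked by counting sign changes.
Second, each admissible function defines a holomorphic self-map of $\HH$.
Its boundary values need not be real, but they yield a \emph{random} change of variables which preserves the Lebesgue measure in every dimension.

\begin{remark}
Other extensions concern squares of Hermite polynomials \cite{MNPP}, and Wishart minors and Gaussian quadratic forms \cite{Wang}.
For complex Gaussian vectors, product inequalities follow from plurisubharmonicity \cite{BC}, which is not available over the reals.
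In dimension one, the link between self-maps of $\HH$, Cauchy laws and the Lebesgue measure is classical \cite{Letac,CMR}, and the univalence of $m_{\gamma}$ is known in free probability \cite{BBLS}.

Our results have two limits.
Maximality refers to the inequality with arbitrary means; for centered vectors, even functions decreasing in $|x|$ form a different class, by \v{S}id\'ak's inequality \cite{Sidak}.
Moreover, we do not know whether \eqref{e:norms} holds for all norms and all jointly Gaussian rows.
\end{remark}

\section{Proof of the main results}

We write $m=m_{\gamma}$ and $\Omega=m(\HH)$.
We first describe $\Omega$ and deduce an integral representation of admissible functions.
We then construct the random change of variables, and finally prove the two theorems.
We use the following standard facts, see \cite[Ch.~3]{Akhiezer} and \cite[Ch.~I--III]{Garnett}.
\begin{enumerate}[(H1)]
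\item\label{H1} Let $h$ be holomorphic on $\HH$ with $\Im h\geq0$.
Then $\alpha=\lim_{y\to\infty}h(iy)/(iy)$ exists in $[0,\infty)$, and $\Im(h(z)-\alpha z)\geq0$.
If $h(iy)=O(1/y)$, then $h=m_{\rho}$ for a finite positive measure $\rho$, of mass $\lim_{y\to\infty}(-iy)h(iy)$.
\item\label{H2} The boundary value $m_{\rho}(x)$ is finite almost everywhere, and $\Im m_{\rho}(x)/\pi$ is the density of the absolutely continuous part of $\rho$.
If $\rho$ has a density $u$ which is Lipschitz near $x$, then $m_{\rho}(x)=\mathrm{p.v.}\int\frac{u(y)}{y-x}\,dy+i\pi u(x)$.
\item\label{H3} A bounded holomorphic function on $\HH$ is the Poisson integral of its boundary values.
If $m_{\rho}$ is bounded, then $\rho$ is absolutely continuous.
If $\rho$ has a Lipschitz density, then $m_{\rho}$ is bounded.
\end{enumerate}

For $t\in\R$, consider the affine function
\begin{equation*}
  \ell_{t}(\zeta)=1+t\Re\zeta-\lambda_{t}\Im\zeta,\qquad\text{where}\quad\lambda_{t}=\frac{1+t\Re m(t)}{\pi\varphi(t)}.
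\end{equation*}

\begin{lemma}\label{l:convex}
The map $m$ is conformal from $\HH$ onto $\Omega$, and it extends to a homeomorphism from $\overline{\HH}\cup\{\infty\}$ onto $\overline\Omega$, with $m(\infty)=0$.
The set $\Omega$ is bounded and convex, and
\begin{equation}\label{e:omega}
  \overline\Omega=\{\zeta:\ \Im\zeta\geq0\text{ and }\ell_{t}(\zeta)\geq0\text{ for all }t\in\R\}.
\end{equation}
A point at which all these inequalities are strict belongs to $\Omega$.
\end{lemma}

\begin{proof}
The formula $m(z)=i\int_{0}^{\infty}e^{isz-s^{2}/2}\,ds$ extends $m$ to an entire function.
Integrations by parts give
\begin{equation}\label{e:ode}
  m'(z)=-1-zm(z),\qquad m(z)=-\frac1z-\frac1{z^{3}}+O(|z|^{-5})\quad\text{as }z\to\infty\text{ in }\overline\HH.
\end{equation}
On the real line, $m(t)=-e^{-t^{2}/2}\int_{0}^{t}e^{s^{2}/2}\,ds+i\pi\varphi(t)$.
The imaginary part is positive and determines $|t|$, and the real part has the sign of $-t$.
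So $m$ maps $\R\cup\{\infty\}$ injectively onto a Jordan curve.
By the argument principle, $m$ maps $\HH$ conformally onto the interior of this curve, which gives the first claim.

The curve is $C^{1}$ and regular.
Indeed, $m'(0)=-1$, $\Im m'(t)=-\pi t\varphi(t)$, and in the parameter $-1/t$ the velocity $t^{2}m'(t)$ tends to $1$ at infinity.
To prove that it is convex, it is thus enough to show that $\arg m'(t)$ is non-decreasing.

For a probability measure $\nu$, the Cauchy--Schwarz inequality gives $|m_{\nu}(z)|^{2}\leq\Im m_{\nu}(z)/\Im z$, that is,
\begin{equation}\label{e:cs}
  \Im\big(-1/m_{\nu}(z)-z\big)\geq0.
\end{equation}
By \eqref{e:ode} and \eqref{e:cs}, the function $r=m'/m=-1/m-z$ has non-negative imaginary part, and $r(z)\sim-1/z$.
By \ref{H1}, it is the Stieltjes transform of a probability measure.
Since $m''=-m-zm'$, we have $m''/m'=-1/r-z$, and \eqref{e:cs} yields $\Im(m''/m')\geq0$ on $\HH$.
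By continuity, this holds on $\R$, where $\Im(m''/m')$ is the derivative of $\arg m'$.
Hence $\Omega$ is convex.

Finally, $\ell_{t}(m(t))=0$, and the linear part of $\ell_{t}$ is non-zero and vanishes at $m'(t)$, by \eqref{e:ode}.
So $\{\ell_{t}=0\}$ is the tangent line at $m(t)$.
As $\ell_{t}(0)=1$, the set $\overline\Omega$ lies in $\{\ell_{t}\geq0\}$.
The tangent line at $m(\infty)=0$ is the real axis.
These are all the supporting lines, and each boundary point lies on one of them, which proves the last two claims.
\end{proof}

For $\zeta\in\overline\HH$, let $P_{\zeta}$ be the Cauchy law with center $\Re\zeta$ and scale $\Im\zeta$; it is the Dirac mass at $\zeta$ when $\zeta$ is real.
Given a finite positive measure $\rho$ on $\R$, let $\kappa_{\rho}(x,d\xi)$ be the image of $P_{m_{\rho}(x)}$ under $u\mapsto-u$.
This is a Markov kernel, defined for almost every $x$, and
\begin{equation}\label{e:fourier}
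  \int e^{-is\xi}\,\kappa_{\rho}(x,d\xi)=e^{is\,m_{\rho}(x)},\qquad s\geq0.
\end{equation}

\begin{lemma}\label{l:subordination}
The functions $k_{a,b}$ are admissible, and $\E[k_{a,b}(G)]=1$.
For every admissible $f$, there is a finite positive measure $\rho$ such that, for almost every $x$,
\begin{equation}\label{e:rep}
  f(x)=\E[f(G)]\int e^{x\xi-\xi^{2}/2}\,\kappa_{\rho}(x,d\xi).
\end{equation}
If $f$ is strictly admissible, then $\kappa_{\rho}(x,\cdot)$ has a positive density for almost every $x$.
\end{lemma}

\begin{proof}
A probability measure $\mu$ with mean $c$ and finite variance satisfies
\begin{equation}\label{e:expansion}
  m_{\mu}(iy)=-\frac{1}{iy}-\frac{c}{(iy)^{2}}+O(y^{-3}),\qquad y\to\infty.
\end{equation}
The map $T(z)=z-a/(z-b)$ sends $\HH$ to $\HH$, and $m(T(iy))=-1/(iy)+O(y^{-3})$.
By \ref{H1}--\ref{H3}, the bounded function $m\circ T$ is the Stieltjes transform of a probability measure with density $\varphi\circ T=k_{a,b}\,\varphi$.
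This measure is centered by \eqref{e:expansion}, which proves the first claim.

Now let $f$ be admissible, put $\mu=\mu_{f}$, and define $T=m^{-1}\circ m_{\mu}\colon\HH\to\HH$.
Since $m_{\mu}(iy)\to0$, Lemma~\ref{l:convex} shows that $T(iy)\to\infty$.
Taking reciprocals in $m\circ T=m_{\mu}$, and using \eqref{e:ode} and \eqref{e:expansion}, we find
\begin{equation*}
  T(iy)+O(1/|T(iy)|)=iy+O(1/y).
\end{equation*}
Hence $T(iy)=iy+O(1/y)$.
We apply \ref{H1} first to $T$, and then to $T(z)-z$, and obtain $T(z)=z+m_{\rho}(z)$ with $\rho$ finite.
For all $\zeta\in\overline\HH$, we have $\Im m(\zeta)=\pi\int\varphi\,dP_{\zeta}$.
Therefore, by \ref{H2}, for almost every $x$,
\begin{equation*}
  \frac{f(x)\varphi(x)}{\E[f(G)]}=\frac1\pi\Im m\big(x+m_{\rho}(x)\big)=\int\varphi(x-\xi)\,\kappa_{\rho}(x,d\xi),
\end{equation*}
which is \eqref{e:rep}.
If $m_{\mu}(x)=m(x+m_{\rho}(x))$ lies in $\Omega$, then $\Im m_{\rho}(x)>0$, which gives the last claim.
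\end{proof}

The next proposition is the only multidimensional ingredient.
It says that $w$ below is distributed as $x$, that $x-w$ has conditional mean zero given $w$, and that the cross terms of $|x-w|^{2}$ have a non-negative sum on average.

\begin{proposition}\label{p:coupling}
Let $v_{1},\dots,v_{n}$ be unit vectors of $\R^{n}$, let $\rho_{1},\dots,\rho_{n}$ be finite positive measures on $\R$ with masses $a_{1},\dots,a_{n}$, and put $A=\sum_{j}a_{j}$.
On $\R^{n}\times\R^{n}$, define
\begin{equation*}
  M(dx,d\xi)=dx\prod_{j=1}^{n}\kappa_{\rho_{j}}(\ip{v_{j}}{x},d\xi_{j}),\qquad\Xi=\sum_{j=1}^{n}\xi_{j}v_{j},\qquad w=x-\Xi.
\end{equation*}
For every bounded Borel function $\psi\geq0$ with compact support, and every $j$,
\begin{align}
  \int\psi(w)\,dM&=\int\psi,&\int\psi(w)\,\xi_{j}\,dM&=0,\label{e:first}\\
  \int\psi(w)\,\xi_{j}^{2}\,dM&\leq a_{j}\int\psi,&\int\psi(w)\,|\Xi|^{2}\,dM&=A\int\psi.\label{e:second}
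\end{align}
\end{proposition}

\begin{proof}
These are relations between Radon measures in the variable $w$, so we may take $\psi$ continuous.
Write $x_{j}=\ip{v_{j}}{x}$, and let $\Sigma=(\sigma_{i,j})$ be the Gram matrix of the $v_{j}$.
In the first two steps, we assume that the $v_{j}$ are linearly independent, and that $\rho_{j}=\sum_{b\in B_{j}}a_{j,b}\,\delta_{b}$ with $B_{j}$ finite and $a_{j,b}>0$.

\paragraph{Step 1. Finitely many poles.}
The kernels are now Dirac masses.
Thus $\xi_{j}=\sum_{b\in B_{j}}a_{j,b}/(x_{j}-b)$, and $w=T(x)$ is a function of $x$.
The hyperplanes $\{x_{j}=b\}$, $b\in B_{j}$, cut $\R^{n}$ into $\prod_{j}(1+\#B_{j})$ convex cells.
For fixed $w$, the function
\begin{equation*}
  x\mapsto\frac12|x-w|^{2}-\sum_{j}\sum_{b\in B_{j}}a_{j,b}\log|x_{j}-b|
\end{equation*}
has gradient $T(x)-w$ and Hessian $DT(x)\geq I$.
It tends to $+\infty$ at infinity and at the boundary of each cell.
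So $T$ is a diffeomorphism from each cell onto $\R^{n}$, and
\begin{equation*}
  \int\theta(x)\,\psi(T(x))\,dx=\int\psi(w)\,\E_{w}[\theta]\,dw,\qquad\text{where}\quad\E_{w}[\theta]=\sum_{T(x)=w}\frac{\theta(x)}{\det DT(x)}.
\end{equation*}
For two points $x,x'$ outside the hyperplanes, let
\begin{equation*}
  K(x,x')=I+\sum_{j}\sum_{b\in B_{j}}\frac{a_{j,b}}{(x_{j}-b)(x'_{j}-b)}\,v_{j}v_{j}^{T}.
\end{equation*}
Then $K(x,x)=DT(x)$ and $K(x,x')(x-x')=T(x)-T(x')$.
In particular, $\det K(x,x')=0$ for distinct points of the fiber $T^{-1}(w)$.
For $S\subset\{1,\dots,n\}$ and $\beta\in\prod_{j\in S}B_{j}$, put
\begin{equation*}
  \Psi_{S,\beta}(x)=\sqrt{\det(\sigma_{i,j})_{i,j\in S}}\ \prod_{j\in S}\frac{\sqrt{a_{j,\beta_{j}}}}{x_{j}-\beta_{j}},
\end{equation*}
with $\Psi_{\emptyset}=1$.
The expansion in principal minors reads $\det K(x,x')=\sum_{S,\beta}\Psi_{S,\beta}(x)\Psi_{S,\beta}(x')$.
Hence the matrix with entries $\Psi_{S,\beta}(x)/\sqrt{\det DT(x)}$, whose rows are indexed by $x\in T^{-1}(w)$, has orthonormal rows.
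It has $\prod_{j}(1+\#B_{j})$ columns, so it is square and its columns are orthonormal too.
In other words, the functions $\Psi_{S,\beta}$ are orthonormal for $\E_{w}$.
Taking $\#S\leq1$, we get
\begin{equation}\label{e:fiber}
  \E_{w}[1]=1,\qquad\E_{w}[\xi_{j}]=0,\qquad\E_{w}[\xi_{i}\xi_{j}]=a_{j}\mathbf{1}_{i=j},\qquad\E_{w}[|\Xi|^{2}]=A.
\end{equation}

\paragraph{Step 2. A uniform tail bound.}
The $\xi_{j}^{2}$ may lose mass in the limit when two of the vectors become parallel.
We show that $|\Xi|^{2}$ does not.
For $L>0$, let $\xi_{j}^{L}=\sum_{|b|\leq L}a_{j,b}/(x_{j}-b)$.
By orthonormality, $\E_{w}[(\xi_{j}-\xi_{j}^{L})^{2}]=\rho_{j}(\{|b|>L\})$.

We split $\xi_{j}^{L}\,\Xi$ along $v_{j}$ and $v_{j}^{\perp}$.
Since $\Xi=x-w$, the first component is
\begin{equation*}
  \xi_{j}^{L}\ip{v_{j}}{\Xi}=\sum_{|b|\leq L}a_{j,b}\Big(1+\frac{b-\ip{v_{j}}{w}}{x_{j}-b}\Big),
\end{equation*}
whose second moment is at most $a_{j}^{2}+a_{j}(L+|w|)^{2}$.
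The second component is $\sum_{i\ne j}\xi_{i}\xi_{j}^{L}(v_{i}-\sigma_{i,j}v_{j})$.
The functions $\xi_{i}\xi_{j}^{L}$, $i\neq j$, are pairwise orthogonal, with second moments at most $a_{i}a_{j}/(1-\sigma_{i,j}^{2})$.
The denominators cancel against $|v_{i}-\sigma_{i,j}v_{j}|^{2}=1-\sigma_{i,j}^{2}$.
Altogether, $\E_{w}[(\xi_{j}^{L})^{2}|\Xi|^{2}]\leq a_{j}(A+(L+|w|)^{2})$.
As $|\Xi|^{2}\leq2n\sum_{j}\big((\xi_{j}-\xi_{j}^{L})^{2}+(\xi_{j}^{L})^{2}\big)$, we obtain, for all $R>0$,
\begin{equation}\label{e:tail}
  \E_{w}\big[|\Xi|^{2}\mathbf{1}_{|\Xi|>R}\big]\leq2n\sum_{j}\rho_{j}(\{|b|>L\})+\frac{2nA\big(A+(L+|w|)^{2}\big)}{R^{2}}.
\end{equation}
This bound involves neither $\Sigma$ nor the number of poles.

\paragraph{Step 3. Approximation.}
We return to general data, and write $M=M(\rho,v)$.
All such measures have the Lebesgue measure as first marginal.
So vague convergence can be tested on products $\chi(x)\prod_{j}\theta_{j}(\xi_{j})$ of continuous functions with compact support.
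The integral of such a product is
\begin{equation}\label{e:product}
  \int\chi(x)\prod_{j}h_{j}(\ip{v_{j}}{x})\,dx,\qquad\text{where}\quad h_{j}(y)=\int\theta_{j}(\xi)\,\kappa_{\rho_{j}}(y,d\xi).
\end{equation}
The $h_{j}$ are bounded, and rotations act continuously on $L^{1}_{\mathrm{loc}}(\R^{n})$.
Hence $M(\rho,v)$ is vaguely continuous in $v$.

Next, choose finitely supported measures $\rho_{j}^{(r)}$ of mass $a_{j}$, converging weakly to $\rho_{j}$ as $r\to\infty$.
For $s\geq0$, the holomorphic functions $\exp(is\,m_{\rho_{j}^{(r)}})$ are bounded by $1$ and converge pointwise on $\HH$ to $\exp(is\,m_{\rho_{j}})$.
Poisson kernels span a dense subspace of $L^{1}(\R)$, so by \ref{H3} the boundary values converge weak-$*$ in $L^{\infty}(\R)$.
By \eqref{e:fourier} and L\'evy's continuity theorem, the measures $\int g(y)\kappa_{\rho_{j}^{(r)}}(y,\cdot)\,dy$ converge weakly to $\int g(y)\kappa_{\rho_{j}}(y,\cdot)\,dy$, for each integrable $g\geq0$.
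Thus the corresponding functions $h_{j}^{(r)}$ are uniformly bounded and converge weak-$*$ to $h_{j}$.
Their tensor products then converge weak-$*$ in $L^{\infty}(\R^{n})$.
When the $v_{j}$ are linearly independent, the $\ip{v_{j}}{x}$ are coordinates on $\R^{n}$, so \eqref{e:product} shows that $M(\rho^{(r)},v)\to M(\rho,v)$.

Linearly independent families are dense, and the vague topology is metrizable.
Therefore there are linearly independent families of unit vectors $v^{(l)}\to v$, and indices $r_{l}\to\infty$, such that $M_{l}=M(\rho^{(r_{l})},v^{(l)})$ converges vaguely to $M$.

\paragraph{Conclusion.}
Let $\Xi_{l}$ and $w_{l}$ be the linear functions of $(x,\xi)$ associated with $v^{(l)}$; they converge locally uniformly to $\Xi$ and $w$.
By \eqref{e:fiber}, the measures $\pi_{l}=\psi(w_{l})M_{l}$ satisfy the four relations \eqref{e:first}--\eqref{e:second} with equality.
Since $x=w_{l}+\Xi_{l}$ and $\psi$ has compact support, they are tight, and so they converge weakly to $\psi(w)M$.
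The $\xi_{j}$ are bounded in $L^{2}(\pi_{l})$, which gives \eqref{e:first}, and the first part of \eqref{e:second} follows by lower semicontinuity.
Finally, the sequences $(\rho_{j}^{(r_{l})})_{l}$ are tight.
Choosing first $L$ and then $R$ large in \eqref{e:tail}, we see that $|\Xi_{l}|^{2}$ is uniformly integrable under $\pi_{l}$.
This gives the second part of \eqref{e:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~\ref{t:main:gpi}]
Normalize so that $\E[f_{j}(G)]=1$.
Write $X_{j}=\ip{v_{j}}{\vec G}+c_{j}$, where $\vec G$ is standard Gaussian in $\R^{n}$, with density $\varphi_{n}$, and the $v_{j}$ are unit vectors.
Then $U(X)=W(\vec G)$ for a convex function $W$.

Let $\rho_{j}$ be the measure given by Lemma~\ref{l:subordination} for $f_{j}$, translated by $-c_{j}$.
For almost every $y$,
\begin{equation*}
  f_{j}(y+c_{j})=\int e^{(y+c_{j})\xi-\xi^{2}/2}\,\kappa_{\rho_{j}}(y,d\xi).
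\end{equation*}
We use the notation of Proposition~\ref{p:coupling}.
Since $\varphi_{n}(x)e^{\ip{x}{\Xi}}=\varphi_{n}(w)e^{|\Xi|^{2}/2}$, we have
\begin{equation}\label{e:identity}
  \E\Big[e^{U(X)}\prod_{j}f_{j}(X_{j})\Big]=\int e^{W(x)+D}\varphi_{n}(w)\,dM,
\end{equation}
where
\begin{equation*}
  D=\sum_{j}c_{j}\xi_{j}+\frac12\Big(|\Xi|^{2}-\sum_{j}\xi_{j}^{2}\Big)=\sum_{j}c_{j}\xi_{j}+\sum_{i<j}\sigma_{i,j}\xi_{i}\xi_{j}.
\end{equation*}
The gradient of $W$ exists almost everywhere and is locally bounded.
By convexity, $M$-almost everywhere,
\begin{equation*}
  e^{W(x)+D}\geq e^{W(w)}\big(1+\ip{\nabla W(w)}{\Xi}+D\big).
\end{equation*}
We restrict the integral in \eqref{e:identity} to $\{|w|\leq R\}$ and insert this bound.
The terms which are linear in $\xi$ vanish by \eqref{e:first}, and the quadratic term is non-negative by \eqref{e:second}.
Hence \eqref{e:identity} is at least $\int_{|w|\leq R}e^{W}\varphi_{n}$.
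Letting $R\to\infty$ proves \eqref{e:main}.

Assume now that $U=0$ and that the $f_{j}$ are strictly admissible.
By Proposition~\ref{p:coupling}, $\pi=\varphi_{n}(w)M$ is a probability measure, the $\xi_{j}$ are in $L^{2}(\pi)$, and $\int D\,d\pi\geq0$.
Equality in \eqref{e:main} gives $\int(e^{D}-1-D)\,d\pi\leq0$, so $D=0$ $\pi$-almost surely.
By Lemma~\ref{l:subordination}, $\pi$ is equivalent to the Lebesgue measure.
Thus the polynomial $D$ is zero, which means that $c_{j}=0$ and $\sigma_{i,j}=0$ for $i\neq j$.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~\ref{t:main:max}]
An admissible function satisfies \eqref{e:test}, by part \ref{t:main:gpi} and Lemma~\ref{l:subordination}.
Conversely, assume \eqref{e:test} and let $\mu=\mu_{f}$.
Taking $a=0$ shows that $c\mapsto\int e^{cx-c^{2}/2}\mu(dx)$ is minimal at $0$.
This function is smooth near $0$, so $\mu$ is centered.

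Fix $z\in\HH$ and $b\in\R$.
Take $c=0$ in \eqref{e:test}, and average over $c'$ with respect to the Cauchy law with center $b-\Re z$ and scale $\Im z$.
We get $\int k_{a,b}\,u\geq1$, where $u$ is the density of the convolution of $\mu$ with this Cauchy law.
The function $u$ is Lipschitz, and its Stieltjes transform at the real point $b$ equals $m_{\mu}(z)$.
Put
\begin{equation*}
  \theta=\frac{u(b)}{\varphi(b)}=\frac{\Im m_{\mu}(z)}{\pi\varphi(b)},\qquad g=u-\theta\varphi.
\end{equation*}
Then $g$ is integrable and Lipschitz, and $g(b)=0$.
Since $\int k_{a,b}\,\varphi=1$, we have $\int(k_{a,b}-1)g\geq0$.

Now $k_{a,b}(x)=e^{a}h(a/(x-b))$, where $h(s)=e^{bs-s^{2}/2}$ is bounded and Lipschitz.
So, as $a\to0$, the quotient $(k_{a,b}(x)-1)/a$ tends to $1+b/(x-b)$, and it is bounded by a constant times $1+1/|x-b|$.
By dominated convergence and \ref{H2},
\begin{equation*}
  0\leq\int\Big(1+\frac{b}{x-b}\Big)g(x)\,dx=1+b\Re m_{\mu}(z)-\theta\big(1+b\Re m(b)\big)=\ell_{b}(m_{\mu}(z)).
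\end{equation*}
By \eqref{e:omega}, $m_{\mu}(\HH)\subset\overline\Omega$.
The set $m_{\mu}(\HH)$ is open and $\Omega$ is convex, so $m_{\mu}(\HH)\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~\ref{t:main:ex}]
The function $f$ is even, non-decreasing in $|x|$, and locally Lipschitz away from $0$.
In particular, $\mu_{f}$ is well defined and centered.
We first locate the boundary values of its Stieltjes transform.
Fix $x\neq0$ and $t\in\R$.
By \ref{H2},
\begin{equation*}
  \mathcal{L}(f):=\E[f(G)]\,\ell_{t}(m_{\mu_{f}}(x))=\int f\,d\gamma+t\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,\gamma(dy)-\pi\lambda_{t}f(x)\varphi(x)
\end{equation*}
is linear in $f$.
Let $\Lambda$ be a non-increasing affine function with $\Lambda(1/x^{2})=\Phi(1/x^{2})$, and let $k(y)=\exp\Lambda(1/y^{2})$.
Then $k$ is a positive multiple of some $k_{a,0}$, so $\mathcal{L}(k)\geq0$ by Lemmas~\ref{l:convex} and~\ref{l:subordination}.
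Since $f-k$ is even and vanishes at $\pm x$,
\begin{equation}\label{e:crossing}
  \mathcal{L}(f)-\mathcal{L}(k)=\int\big(f(y)-k(y)\big)\,\frac{y^{2}-(x^{2}-tx)}{y^{2}-x^{2}}\,\gamma(dy).
\end{equation}
We choose $\Lambda$ so that the integrand is non-negative.

\paragraph{Case 1: $x^{2}-tx>0$.}
The fraction in \eqref{e:crossing} is negative exactly when $y^{2}$ lies strictly between $x^{2}$ and $x^{2}-tx$.
Let $\Lambda$ agree with $\Phi$ at $1/x^{2}$ and at $1/(x^{2}-tx)$; if $t=0$, take a supporting line of $\Phi$ at $1/x^{2}$.
By convexity, $f\leq k$ where the fraction is negative, and $f\geq k$ elsewhere.

\paragraph{Case 2: $x^{2}-tx\leq0$.}
The fraction has the sign of $y^{2}-x^{2}$ for $y\neq0$.
We take $\Lambda$ constant, and use that $f$ is non-decreasing in $|y|$.

\paragraph{Conclusion.}
In both cases $\mathcal{L}(f)\geq0$, and the inequality is strict unless $f=k$.
Moreover, $\Im m_{\mu_{f}}(x)>0$.
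By Lemma~\ref{l:convex}, for every $x\neq0$, the point $m_{\mu_{f}}(x)$ lies in $\overline\Omega$, and it lies in $\Omega$ if $\Phi$ is not affine.

It remains to pass from $\R$ to $\HH$.
If $\Phi$ is the maximum of finitely many non-increasing affine functions, then $f\varphi$ is Lipschitz.
By \ref{H3} and the convexity of $\overline\Omega$, we get $m_{\mu_{f}}(\HH)\subset\overline\Omega$.
A general $\Phi$ is an increasing limit of such maxima, so the same inclusion follows by dominated convergence.
Since $m_{\mu_{f}}(\HH)$ is open, it is contained in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:norms}]
Rescaling the coordinates preserves unconditional norms, so we may assume that the entries $X_{j,k}$ have unit variances.
Let $G_{1},\dots,G_{q}$ be independent standard Gaussian variables, and define, for $0\leq k\leq q$,
\begin{equation*}
  F_{j,k}(x_{1},\dots,x_{k})=\E\big[N_{j}(x_{1},\dots,x_{k},G_{k+1},\dots,G_{q})^{p_{j}}\big].
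\end{equation*}
An unconditional norm $N$ is non-decreasing in the modulus of each coordinate.
For non-zero vectors $y,z$ with non-negative coordinates, and $0<\theta<1$, we have, with products taken coordinatewise,
\begin{equation*}
  N(y^{\theta}z^{1-\theta})\leq N(y)^{\theta}N(z)^{1-\theta}.
\end{equation*}
Indeed, by homogeneity we may take $N(y)=N(z)=1$, and then use $y^{\theta}z^{1-\theta}\leq\theta y+(1-\theta)z$.

Fix $k\geq1$ and $x_{1},\dots,x_{k-1}$, and let $f(x)=F_{j,k}(x_{1},\dots,x_{k-1},x)$.
By the last inequality and H\"older's inequality, $\log f(x)=h(\log|x|)$ with $h$ convex and non-decreasing.
Thus $f(x)=\exp\Phi(1/x^{2})$, where $\Phi(s)=h(-\frac12\log s)$ is convex and non-increasing.
The function $f$ has polynomial growth, and it is unbounded, so $\Phi$ is not affine.
By Theorem~\ref{t:main}~\ref{t:main:ex}, $f$ is strictly admissible.

The $k$-th column of $X$ is independent of the previous ones.
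We condition on them and apply Theorem~\ref{t:main}~\ref{t:main:gpi} with $U=0$:
\begin{equation*}
  \E\Big[\prod_{j}F_{j,k}(X_{j,1},\dots,X_{j,k})\Big]\geq\E\Big[\prod_{j}F_{j,k-1}(X_{j,1},\dots,X_{j,k-1})\Big].
\end{equation*}
Both sides are finite, and they are equal exactly when the entries of the $k$-th column are centered and independent.
Chaining these inequalities from $k=q$ down to $k=1$ gives \eqref{e:norms} and its equality case.
\end{proof}

\end{document}
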